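\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Equivalence and strong simplicity]
{Equivalence and strong simplicity of cell $2$-representations}
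\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary two-sided cell of an arbitrary fiat $2$-category, we
determine which cell $2$-representations are equivalent and which are
strongly simple. Both answers can be read off from the split Grothendieck
ring. In particular, two cell $2$-representations are equivalent exactly
when they decategorify to isomorphic based modules. This completes the main
theorem of \cite{MM1}, which treats strongly regular cells satisfying a
numerical condition. We also classify simple transitive $2$-representations
with a given apex in terms of a finite tensor category, and we show that the
numerical condition, so far regarded as redundant, can fail in every
positive characteristic.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

A module usually has many categorifications, and uniqueness theorems have
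therefore been central to $2$-representation theory since the work of Chuang
and Rouquier \cite{CR}. For Kazhdan-Lusztig cell modules in type $A$, such a
theorem was obtained in \cite{MS}. Mazorchuk and Miemietz placed it in an
abstract setting in \cite{MM1}, where they attached a cell
$2$-representation $\bC_{\cR}$ to each right cell $\cR$ of a fiat category.
Their main result, \cite[Theorem~43]{MM1}, concerns a two-sided cell which
is strongly regular and satisfies a certain numerical condition. It says
that the cell $2$-representations coming from such a cell are strongly
simple and pairwise equivalent.

Later work went in two directions. For strongly regular cells,
\cite[Theorem~18]{MM5} asserts that there are no other simple transitive
$2$-representations, and \cite[Proposition~1]{MM6} asserts that the
numerical condition always holds. For general cells, the study of simple
transitive $2$-representations was reduced to a diagonal $\mathcal{H}$-cell
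in \cite{MMMZ,MMMTZ1}. In the case of Soergel bimodules in characteristic
zero, it was further reduced in \cite{MMMTZ2} to the asymptotic fusion
categories of Lusztig \cite{Lu}. A recent survey is \cite{Mi}. Outside the
strongly regular case both conclusions of \cite[Theorem~43]{MM1} can fail,
and we are not aware of any general criterion for either of them.

The purpose of this article is to give such criteria, with no assumption on
the cell or on the characteristic. Our conventions are collected in
Section~\ref{s2}. Section~\ref{s3} starts from the idempotent which
Kildetoft and Mazorchuk \cite{KM} associate with a two-sided cell $\cQ$. In
the algebra $\mathbb{R}\cQ$, suitably scaled powers of
$\sum_{\rF\in\cQ}\rF$ converge to an idempotent
$e=\sum_{\rF\in\cQ}e_{\rF}\rF$ with positive coefficients. For right cells
$\cR,\cR'\subset\cQ$ and $\rF\in\cR'\cap\cR^*$, put
\begin{equation}\label{eqintro}
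d(\rF)=\frac{e_{\rF}}{\sqrt{\mu_{\cR}\,\mu_{\cR'}}},\qquad\text{where}\quad
\mu_{\cR}=\min\{e_{\rH}:\rH\in\cR\cap\cR^*\}.
\end{equation}
This function depends only on the split Grothendieck ring, with its basis
and involution. In Section~\ref{s4} we prove our main result:

\begin{theorem}\label{thmintro}
Let $\cQ$ be any two-sided cell of a fiat category, and let $\cR$ and $\cR'$
be right cells in $\cQ$.
\begin{enumerate}[$($a$)$]
\item The $2$-representations $\bC_{\cR}$ and $\bC_{\cR'}$ are equivalent if
and only if their decategorifications are isomorphic as based modules, if
and only if $d(\rF)=1$ for some $\rF\in\cR'\cap\cR^*$.
\item The $2$-representation $\bC_{\cR}$ is strongly simple if and only if
$d(\rF)=1$ for all $\rF\in\cQ$. In that case all cell $2$-representations
associated with $\cQ$ are equivalent.
\end{enumerate}
\end{theorem}

The proof has two steps. We show that every simple object of a simple
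transitive $2$-representation determines a morphism from a cell
$2$-representation. We then attach to each nonzero morphism a real number,
which is at least $1$ and equals $1$ only for equivalences.

In Section~\ref{s5} we show that the endomorphisms of $\bC_{\cR}$ form a
finite tensor category $\cA_{\cR}$, on which $d$ is the Frobenius-Perron
dimension. Simple transitive $2$-representations with apex $\cQ$ correspond
bijectively to indecomposable exact module categories over $\cA_{\cR}$. This
is an analogue, for all fiat categories, of the reduction in \cite{MMMTZ2}.
For a strongly regular cell we deduce that the numerical condition is
necessary as well as sufficient for each conclusion of
\cite[Theorem~43]{MM1}. It always holds in characteristic zero, while in
characteristic $p$ its failure is measured by powers of $p$.

Section~\ref{s6} contains examples. One of them is a fiat category in
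characteristic $p$ with a strongly regular cell whose two cell
$2$-representations are neither equivalent nor strongly simple. The examples
show that \cite[Proposition~1]{MM6} and \cite[Theorem~18]{MM5}, which are
stated over any algebraically closed field, need a restriction on the
characteristic. For this reason we use only definitions from
\cite{MM3,MM5,MM6}, and we reprove the results we need from \cite{KM,KMMZ}.

\section{$2$-setup}\label{s2}

\subsection{Fiat categories and $2$-representations}\label{s2.1}

We work over an algebraically closed field $\Bbbk$, and all categories and
functors are $\Bbbk$-linear. Throughout, $\cC$ is a fiat category in the
sense of \cite[Section~2]{MM1}. Thus $\cC$ is a $2$-category with finitely
many objects and indecomposable identities $\one_{\ti}$. Each $\cC(\ti,\tj)$
is additive and idempotent split, with finite dimensional morphism spaces
and finitely many indecomposables. Finally, $\cC$ has a weak involution $*$
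such that $\rF^*$ is biadjoint to $\rF$. We write $\rF\rG$ for composition,
which we set to zero when it is undefined. The multiplicity of an
indecomposable $\rF$ as a summand of $\rH$ is denoted $[\rH:\rF]$.

A {\em $2$-representation} $\bM$ is a strict action of $\cC$ on categories
$\bM(\ti)$ equivalent to module categories of finite dimensional algebras.
We identify $\bM$ with $\bigoplus_{\ti}\bM(\ti)$. All $1$-morphisms act by
exact functors which preserve projectives. The projective cover of a simple
object $L$ is denoted $P_L$.

As in \cite{MM3}, a {\em morphism} $\Psi:\bM\to\bN$ is a collection of
functors together with isomorphisms $\Psi\rF\cong\rF\Psi$, natural in $\rF$
and compatible with composition. It is an {\em equivalence} if the functors
are equivalences. Morphisms from $\bM$ to $\bN$ and modifications between
them form a category $\cA(\bM,\bN)$. We use the following standard
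consequence of the existence of adjoints in $\cC$, see
\cite[Section~2]{DSS}: a left or right adjoint of the functor underlying a
morphism is again a morphism, and the unit and counit are modifications.

Let $\hat{\cC}$ be the abelian envelope of $\cC$. Its $1$-morphisms act as
cokernels of $2$-morphisms of $\cC$. Following \cite[Section~6]{MM1}, an
object $X\in\bM(\ti)$ {\em generates} $\bM$ if any two objects of any
$\bM(\tj)$ are isomorphic to $\rF X$ and $\rF'X$ for some
$\rF,\rF'\in\hat{\cC}(\ti,\tj)$ such that
$\Hom(\rF,\rF')\to\Hom(\rF X,\rF'X)$ is onto. A nonzero $\bM$ is
{\em strongly simple} if each of its simple objects generates it. Both
notions are invariant under equivalence.

\subsection{Cells and cell $2$-representations}\label{s2.2}

We keep the conventions of \cite{MM1}; most later papers interchange left
and right. For indecomposable $\rF$ and $\rK$, we write $\rF\leq_R\rK$ if
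$\rK$ is a summand of some $\rH\rF$, and $\rF\leq_L\rK$ if it is a summand
of some $\rF\rH$. The preorder $\leq_{LR}$ allows composition on both sides.
The equivalence classes are the right, left and two-sided {\em cells}. The
involution swaps $\leq_L$ and $\leq_R$ and preserves each two-sided cell.

All elements of a right cell $\cR$ have the same source $\ti_{\cR}$. The
cell contains a distinguished element $\rG=\rG_{\cR}$, its {\em Duflo
involution}, and $\rG^*\in\cR$. We need the following properties of the cell
$2$-representation $\bC_{\cR}$, see \cite[Subsection~4.5 and
Proposition~40]{MM1}.
\begin{enumerate}[(C1)]
\item The indecomposable projectives $P_{\rF}$ of $\bC_{\cR}$ and their
simple tops $L_{\rF}$ are indexed by $\rF\in\cR$, and
$P_{\rF}\cong\rF L_{\rG}$.
\item For every $1$-morphism $\rH$ we have
$\rH P_{\rF}\cong\bigoplus_{\rK\in\cR}P_{\rK}^{\oplus[\rH\rF:\rK]}$.
\item For $\rF,\rF'\in\add(\cR)$, each map $\rF L_{\rG}\to\rF'L_{\rG}$
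equals $\alpha_{L_{\rG}}$ for some $2$-morphism $\alpha:\rF\to\rF'$.
\item The object $L_{\rG}$ generates $\bC_{\cR}$.
\end{enumerate}
By adjunction, (C2) gives
\begin{equation}\label{eqmult}
[\rH L_{\rF}:L_{\rK}]=[\rH^*\rK:\rF]\qquad\text{for }\rF,\rK\in\cR.
\end{equation}
We say that the decategorifications of $\bC_{\cR}$ and $\bC_{\cR'}$ are
{\em isomorphic as based modules} if there is a bijection
$\sigma:\cR\to\cR'$ with $[\rH\rF:\rK]=[\rH\sigma(\rF):\sigma(\rK)]$ for all
$\rF,\rK\in\cR$ and all $\rH$.

\subsection{Simple transitive $2$-representations}\label{s2.3}

A nonzero $2$-representation is {\em simple transitive} if its category of
projective objects has no proper nonzero $\cC$-stable ideal, see \cite{MM5}.
It has {\em apex} $\cQ$ if the elements of the two-sided cell $\cQ$ act
nontrivially and all $\rF\not\leq_{LR}\cQ$ act as zero. Every simple
transitive $2$-representation has an apex, see \cite[Subsection~3.2]{CM}.

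\begin{lemma}\label{lemcell}
If $\cR\subset\cQ$, then $\bC_{\cR}$ is simple transitive with apex $\cQ$.
\end{lemma}

\begin{proof}
Let $\rG=\rG_{\cR}$. A nonzero map $f:P_{\rF}\to P_{\rH}=\rH L_{\rG}$
corresponds, by adjunction, to an epimorphism $\rH^*P_{\rF}\to L_{\rG}$
which factors through $\rH^*(f)$. Applying $\rG$ gives a split epimorphism
onto $P_{\rG}$. Hence the stable ideal generated by $f$ contains the
identity of $P_{\rG}$, and then all identities by (C2). The claim about the
apex follows from (C1) and (C2).
\end{proof}

From now on we fix a two-sided cell $\cQ$. Replace $\cC$ by its quotient
modulo the $2$-ideal generated by the identities of all
$\rF\not\leq_{LR}\cQ$, see \cite[Subsection~5.1]{MM1}. This changes neither
the cells inside $\cQ$, nor the $2$-representations with apex $\cQ$, nor the
morphisms between them. Now $\add(\cQ)$ is stable under composition with
arbitrary $1$-morphisms on either side. We put
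$\rT=\bigoplus_{\rF\in\cQ}\rF$ and note that $\rT^*\cong\rT$.

In Sections~\ref{s3}--\ref{s5}, all right cells lie in $\cQ$, and $\bM$ and
$\bN$ denote simple transitive $2$-representations with apex $\cQ$.

\section{Perron-Frobenius dimensions}\label{s3}

\subsection{The idempotent of a two-sided cell}\label{s3.1}

Let $\mathbb{R}\cQ$ be the span of $\cQ$ in the real split Grothendieck ring
of $\cC$, and let $t\in\mathbb{R}\cQ$ be the class of $\rT$. The next lemma
goes back to \cite{KM}.

\begin{lemma}\label{lemidem}
\begin{enumerate}[$($a$)$]
\item There is $\lambda>0$ such that $(t/\lambda)^n$ converges to an
idempotent $e=\sum_{\rF\in\cQ}e_{\rF}\rF$ with all $e_{\rF}>0$. We have
$e^*=e$ and $te=et=\lambda e$. Up to a scalar, $e$ is the only positive
eigenvector of $x\mapsto txt$.
\item If $\rF,\rK\in\cQ$ and $\rF\leq_R\rK$, then $\rK\leq_R\rF$. In
particular, $\rH\rF\in\add(\cR)$ for all $\rF\in\cR$ and all $\rH$.
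\end{enumerate}
\end{lemma}

\begin{proof}
Each $\rF\in\cQ$ is a summand of $\rF\rF^*\rF$, and hence of both $\rT\rF$
and $\rF\rT$. So a summand of $\rH\rF\rH'$ is a summand of
$(\rH\rT)\rF(\rT\rH')$, and therefore of $\rT\rF\rT$. In the same way,
$\rF\leq_R\rK$ if and only if $\rK$ is a summand of $\rT\rF$.

It follows that the operator $S(x)=txt$ on $\mathbb{R}\cQ$ has a positive
matrix. Let $e$ and $\varphi$ be Perron-Frobenius eigenvectors of $S$ and of
its transpose. Left multiplication by $t$ commutes with $S$. Hence
$te=\lambda e$ and $\varphi(tx)=\lambda\varphi(x)$ for one and the same
$\lambda>0$. The involution commutes with $S$ and permutes the basis, so
$e^*=e$. Thus $et=\lambda e$ and $S(e)=\lambda^2e$. By the Perron-Frobenius
theorem, $S^n(t)/\lambda^{2n}$ converges to a positive multiple of $e$, and
then so does $(t/\lambda)^n$. The latter limit is idempotent. Rescaling $e$
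gives (a).

For (b), let $U=\{\rH\in\cQ:\rK\leq_R\rH\}$ and let $e_U$ be the part of $e$
supported on $U$. Since $te_U$ is supported on $U$, we have
$te_U\leq\lambda e_U$ coefficientwise. Applying $\varphi$ shows that
equality holds. Hence $t(e-e_U)=\lambda(e-e_U)$ is supported outside $U$. As
$\rK\in U$ occurs in $t\rF$, we conclude that $\rF\in U$.
\end{proof}

\subsection{Dimensions of objects}\label{s3.2}

\begin{lemma}\label{lemdim}
The functor $\rT$ annihilates no nonzero object of $\bM$. There is a unique
real valued function $\delta$ on $\bM$ which is additive on short exact
sequences, is positive on nonzero objects, and satisfies
\begin{equation}\label{eqnorm}
\delta(\rT X)=\lambda\,\delta(X),\qquad\qquad
\sum_{L\text{ simple}}\delta(L)\,\delta(P_L)=1.
\end{equation}
Every additive function with the first of these properties is a multiple of
$\delta$.
\end{lemma}

\begin{proof}
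Let $L$ and $L'$ be simple. The identity of $P_{L'}$ generates the whole
category of projectives as a stable ideal. So $P_L$ is a summand of some
$\rH^*P_{L'}$, that is, $[\rH L:L']\neq0$. As $\rT$ acts nontrivially, it
follows that $[\rH_1\rT\rH_2L:L']\neq0$ for suitable $\rH_1$ and $\rH_2$.
Since $\rH_1\rT\rH_2\in\add(\rT)$, the matrix of $\rT$ on the Grothendieck
group of $\bM$ is positive. Its Perron-Frobenius eigenvalue is $\lambda$,
because $(t/\lambda)^n$ converges to $e$, which acts nontrivially. The
claims now follow from the Perron-Frobenius theorem.
\end{proof}

The normalization in \eqref{eqnorm} is modelled on the canonical
normalization of dimensions in exact module categories, see \cite{EG2}. For
cell $2$-representations it can be computed explicitly.

\begin{lemma}\label{lemcelldim}
Let $\rG=\rG_{\cR}$. In $\bC_{\cR}$ we have $\rH L_{\rG}=0$ for
$\rH\in\cQ\setminus\cR$, and $\delta(L_{\rF})=e_{\rF}/\sqrt{e_{\rG}}$ for
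$\rF\in\cR$.
\end{lemma}

\begin{proof}
Suppose that $\rH,\rK\in\cQ$ and $[\rH^*\rK:\rG]\neq0$. Then
$\rK\leq_R\rG$ and $\rH\leq_R\rG^*$, so $\rH,\rK\in\cR$ by
Lemma~\ref{lemidem}(b). Together with \eqref{eqmult}, this gives the first
claim.

Define an additive function by $\delta_0(L_{\rF})=e_{\rF}$. By
\eqref{eqmult} and Lemma~\ref{lemidem},
\[
\delta_0(\rT L_{\rF})=\sum_{\rK\in\cR}e_{\rK}[\rT\rK:\rF]
=\sum_{\rK\in\cQ}e_{\rK}[\rT\rK:\rF]=\lambda e_{\rF}.
\]
Further,
\[
\sum_{\rH\in\cR}\delta_0(L_{\rH})\,\delta_0(P_{\rH})
=\sum_{\rH,\rK\in\cR}e_{\rH}e_{\rK}[\rH^*\rK:\rG].
\]
By the first paragraph, the last sum is the coefficient of $\rG$ in
$e^*e=e$. Hence $\delta=\delta_0/\sqrt{e_{\rG}}$.
\end{proof}

The following statement and its proof are taken from
\cite[Theorem~2]{KMMZ}, where the ground field is $\mathbb{C}$.

\begin{proposition}\label{propproj}
For $\rF\in\cQ$ and $X\in\bM$, the object $\rF X$ is projective.
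\end{proposition}

\begin{proof}
For $Y\in\bM$, let $p_Y:P^1_Y\to P^0_Y$ be a minimal projective
presentation, and put $w(Y)=\delta(P_Y^0)$. Then $\rH(p_Y)$ is a projective
presentation of $\rH Y$. So $w(\rH Y)\leq\delta(\rH P^0_Y)$, with equality
if and only if $\rH(p_Y)$ is a radical morphism. From
$e=\lim(t/\lambda)^n$ we get $\sum_{\rH\in\cQ}e_{\rH}\delta(\rH Y)=\delta(Y)$.
Using $e^2=e$ and summing over $\cQ$, we obtain
\[
\sum_{\rK}e_{\rK}w(\rK X)=\sum_{\rH,\rF}e_{\rH}e_{\rF}\,w(\rH\rF X)
\leq\sum_{\rH,\rF}e_{\rH}e_{\rF}\,\delta(\rH P^0_{\rF X})
=\sum_{\rF}e_{\rF}w(\rF X).
\]
The two ends agree, so $\rH(p_{\rF X})$ is radical for all $\rH,\rF\in\cQ$.

Let $\rK$ be any $1$-morphism. If $\rK(p_{\rF X})$ had a nonzero isomorphism
as a direct summand, then so would $\rT\rK(p_{\rF X})$, by
Lemma~\ref{lemdim}. This is impossible as $\rT\rK\in\add(\cQ)$. Therefore
the stable ideal generated by $p_{\rF X}$ lies in the radical. By simple
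transitivity, $p_{\rF X}=0$.
\end{proof}

\subsection{Dimensions of morphisms}\label{s3.3}

\begin{proposition}\label{propmor}
Let $\Psi:\bM\to\bN$ be a nonzero morphism.
\begin{enumerate}[$($a$)$]
\item The functor $\Psi$ is exact and faithful, and there is $d(\Psi)>0$
such that $\delta(\Psi X)=d(\Psi)\delta(X)$ for all $X$.
\item It has a left adjoint $\Psi^l$ and a right adjoint $\Psi^r$, and
$d(\Psi^l)=d(\Psi)=d(\Psi^r)$.
\item We have $d(\Psi)\geq1$, with equality if and only if $\Psi$ is an
equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi$ be a short exact sequence in $\bM$. By Proposition~\ref{propproj},
$\rT\xi$ splits, so $\rT\Psi\xi\cong\Psi\rT\xi$ is exact. Since $\rT$ is
exact and annihilates no nonzero object, $\Psi\xi$ is exact. By
Lemma~\ref{lemdim}, the nonzero function $\delta\circ\Psi$ is a multiple of
$\delta$. In particular, $\Psi$ annihilates no nonzero object. This proves
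(a).

An exact functor between module categories of finite dimensional algebras
has both adjoints. They are nonzero morphisms, so (a) applies to them. For
simples $L\in\bM$ and $L'\in\bN$, the object $\Psi^lP_{L'}$ is projective
and contains $P_L$ with multiplicity $[\Psi L:L']$. Using \eqref{eqnorm}
first for $\bN$ and then for $\bM$, we get
\begin{align*}
d(\Psi^l)&=\sum_{L'}\delta(L')\,\delta(\Psi^lP_{L'})
=\sum_{L,L'}\delta(L')\,[\Psi L:L']\,\delta(P_L)\\
&=\sum_L\delta(\Psi L)\,\delta(P_L)=d(\Psi).
\end{align*}
Applying this equality to $\Psi^r$ completes the proof of (b).

As $\Psi$ and $\Psi^l$ are faithful, the counit $\Psi^l\Psi X\to X$ is an
epimorphism and the unit $Y\to\Psi\Psi^lY$ is a monomorphism. By (b), both
$\Psi^l\Psi$ and $\Psi\Psi^l$ multiply $\delta$ by $d(\Psi)^2$. Hence
$d(\Psi)\geq1$, with equality exactly when the unit and the counit are
invertible.
\end{proof}

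\section{Equivalence and strong simplicity}\label{s4}

\subsection{The universal property of $\bC_{\cR}$}\label{s4.1}

Fix a right cell $\cR$, and put $\rG=\rG_{\cR}$ and $\ti=\ti_{\cR}$. Call a
$2$-morphism $\beta:\rK\to\one_{\ti}$ {\em negligible} if
$\rK\in\add(\cR)$ and $\beta_{L_{\rG}}=0$. The next statement is a variant
of \cite[Theorem~24]{MM1}. Annihilators of $L_{\rG}$ are used in a similar
way in \cite[Section~3]{MM3}.

\begin{proposition}\label{propuniv}
The functor $\Psi\mapsto\Psi L_{\rG}$ is an equivalence from
$\cA(\bC_{\cR},\bM)$ to the full subcategory of those $X\in\bM(\ti)$ for
which
\begin{enumerate}[$($i$)$]
\item no composition factor of $X$ is annihilated by all of $\cR$;
\item $\beta_X=0$ for every negligible $\beta$.
\end{enumerate}
This subcategory is closed under subquotients and finite direct sums.
\end{proposition}

\begin{proof}
The last claim holds because $1$-morphisms act by exact functors.

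Let $X=\Psi L_{\rG}$. Condition (ii) follows from naturality of the
isomorphisms $\Psi\rK\cong\rK\Psi$ in $\rK$. By Lemma~\ref{lemcelldim},
$\cQ\setminus\cR$ annihilates $X$ and hence its composition factors. So (i)
follows from Lemma~\ref{lemdim}.

Let $\varepsilon:\rG^*\rG\to\one_{\ti}$ be the counit. Since
$\rG L_{\rG}\neq0$, the map $\varepsilon_{L_{\rG}}$ is an epimorphism. By
(C1) and (C3), there are $\rK\in\add(\cR)$ and $\gamma:\rK\to\rG^*\rG$ such
that
\begin{equation}\label{eqpres}
\rK L_{\rG}\xrightarrow{\ \gamma\ }\rG^*\rG L_{\rG}
\xrightarrow{\ \varepsilon\ }L_{\rG}\longrightarrow0
\end{equation}
is a projective presentation.

We show that evaluation is fully faithful. Given
$f:\Psi L_{\rG}\to\Phi L_{\rG}$, a modification with value $f$ must be given
on $\rH L_{\rG}$, for $\rH\in\add(\cR)$, by
\[
\Psi\rH L_{\rG}\cong\rH\Psi L_{\rG}\xrightarrow{\ \rH(f)\ }
\rH\Phi L_{\rG}\cong\Phi\rH L_{\rG}.
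\]
By (C3), this formula defines a natural transformation on projectives, and
it is compatible with the action of $\cC$. As $\Psi$ and $\Phi$ are exact,
it extends uniquely to a modification. Its value at $L_{\rG}$ is $f$ by
\eqref{eqpres}.

Finally, let $X$ satisfy (i) and (ii). Suppose that $\alpha:\rH\to\rH'$ is a
$2$-morphism in $\add(\cR)$ with $\alpha_{L_{\rG}}=0$. Its mate
$(\rH')^*\rH\to\one_{\ti}$ is negligible, so the mate vanishes at $X$. Hence
$\alpha_X=0$. By (C3), the assignment $\rH L_{\rG}\mapsto\rH X$ is therefore
a well-defined functor on projectives, and it commutes with the action of
$\cC$. Let $\Psi:\bC_{\cR}\to\bM$ be its right exact extension. Then
$\Psi L_{\rG}$ is the cokernel of $\gamma_X$. The composite of $\gamma$ and
$\varepsilon$ is negligible, so $\varepsilon_X$ induces a map
$u:\Psi L_{\rG}\to X$.

For $\rH\in\cR$, applying first $\rH$ and then $\Psi$ to \eqref{eqpres}
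gives an exact sequence
\[
\rH\rK X\longrightarrow\rH\rG^*\rG X\longrightarrow\rH X\longrightarrow0.
\]
So $\rH(u)$ is invertible, and $\cR$ annihilates both the kernel and the
cokernel of $u$. The cokernel vanishes by (i). The kernel is also
annihilated by every $\rH\in\cQ\setminus\cR$, because
$\rH\Psi L_{\rG}\cong\Psi\rH L_{\rG}=0$. It thus vanishes by
Lemma~\ref{lemdim}.
\end{proof}

\subsection{Morphisms attached to simple objects}\label{s4.2}

The key observation is that condition (ii) is automatic for simple objects.

\begin{lemma}\label{lemnil}
If $L\in\bM(\ti)$ is simple and $\beta:\rK\to\one_{\ti}$ is negligible, then
$\beta_L=0$.
\end{lemma}

\begin{proof}
For $n\geq1$, the $2$-morphism $\rK^n(\beta):\rK^{n+1}\to\rK^n$ lies in
$\add(\cR)$ and vanishes at $L_{\rG}$. No element of $\cR$ annihilates
$L_{\rG}$, so none of its components between indecomposable summands is
invertible. Hence $\rK^n(\beta)$ belongs to the radical of $\cC(\ti,\ti)$.
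This radical is nilpotent, so the composite
\[
\rK^{n+1}\xrightarrow{\rK^n(\beta)}\rK^n\longrightarrow\cdots
\longrightarrow\rK\xrightarrow{\ \beta\ }\one_{\ti}
\]
is zero for large $n$. If $\beta_L$ were nonzero, it would be an
epimorphism. By exactness of $\rK$, every arrow above would then evaluate to
an epimorphism at $L$, which is a contradiction.
\end{proof}

\begin{theorem}[Recognition of cell $2$-representations]\label{thmrec}
Let $L\in\bM$ be simple. Exactly one right cell $\cR\subset\cQ$ does not
annihilate $L$. For $\rG=\rG_{\cR}$, there is a morphism
$\Psi_L:\bC_{\cR}\to\bM$, unique up to isomorphism, with
$\Psi_LL_{\rG}\cong L$. We have $\delta(L)\geq\sqrt{e_{\rG}}$, with equality
if and only if $\Psi_L$ is an equivalence.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemdim}, some right cell $\cR$ does not annihilate $L$.
Proposition~\ref{propuniv} and Lemma~\ref{lemnil} give $\Psi_L$. By
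Lemma~\ref{lemcelldim}, $\cQ\setminus\cR$ annihilates $\Psi_LL_{\rG}\cong L$,
so $\cR$ is unique. The same lemma gives
$d(\Psi_L)=\delta(L)/\sqrt{e_{\rG}}$. It remains to apply
Proposition~\ref{propmor}(c).
\end{proof}

We call $\cR$ the {\em support} of $L$. Now let $\cR'$ be a right cell with
Duflo involution $\rG'$, and let $\rF\in\cR'$. In $\bC_{\cR'}$ we have
$\Hom(L_{\rG'},\rF^*L_{\rF})\cong\Hom(P_{\rF},L_{\rF})\neq0$. So the support
of $L_{\rF}$ is the right cell $\cR$ which contains $\rF^*$. We write
$\Psi_{\rF}:\bC_{\cR}\to\bC_{\cR'}$ for $\Psi_{L_{\rF}}$. By
Lemma~\ref{lemcelldim},
\begin{equation}\label{eqd}
d(\Psi_{\rF})=\frac{e_{\rF}}{\sqrt{e_{\rG}\,e_{\rG'}}}\geq1
\qquad\text{for }\rF\in\cR'\cap\cR^*.
\end{equation}
Taking $\cR'=\cR$ shows that $e_{\rG}=\mu_{\cR}$. Hence $d(\Psi_{\rF})$ is
the number $d(\rF)$ from \eqref{eqintro}. Since $e^*=e$, we have
$d(\rF^*)=d(\rF)$. Note also that $\cR'\cap\cR^*$ is never empty, as $\cR$
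acts nontrivially on $\bC_{\cR'}$.

\subsection{The main result}\label{s4.3}

The following theorem contains Theorem~\ref{thmintro}.

\begin{theorem}[Equivalence and strong simplicity]\label{thmmain}
Let $\cQ$ be a two-sided cell of a fiat category, and let $\cR$ and $\cR'$
be right cells in $\cQ$.
\begin{enumerate}[$($a$)$]
\item For $\rF\in\cR'$, the object $L_{\rF}$ generates $\bC_{\cR'}$ if and
only if $d(\rF)=1$.
\item The following conditions are equivalent:
\begin{enumerate}[$($i$)$]
\item $\bC_{\cR}$ and $\bC_{\cR'}$ are equivalent;
\item their decategorifications are isomorphic as based modules;
\item $d(\rF)=1$ for some $\rF\in\cR'\cap\cR^*$.
\end{enumerate}
\item The following conditions are equivalent:
\begin{enumerate}[$($i$)$]
\item some cell $2$-representation associated with $\cQ$ is strongly simple;
\item all of them are strongly simple and they are pairwise equivalent;
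\item $d(\rF)=1$ for all $\rF\in\cQ$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\rG=\rG_{\cR}$ and $\rG'=\rG_{\cR'}$.

To prove (a), choose $\cR$ such that $\rF^*\in\cR$. If $d(\rF)=1$, then
$\Psi_{\rF}$ is an equivalence. It sends $L_{\rG}$ to $L_{\rF}$, so
$L_{\rF}$ generates by (C4). Conversely, assume that $L_{\rF}$ generates.
Then $L_{\rG'}$ is the cokernel of $\alpha_{L_{\rF}}$ for some $2$-morphism
$\alpha$. Hence $L_{\rG'}\cong\Psi_{\rF}Y$, where $Y$ is the cokernel of
$\alpha_{L_{\rG}}$. As $\Psi_{\rF}$ is exact, faithful and commutes with the
action, $Y$ is simple with support $\cR'$. Theorem~\ref{thmrec} now yields
\[
\sqrt{e_{\rG'}}=\delta(L_{\rG'})=d(\rF)\,\delta(Y)
\geq d(\rF)\sqrt{e_{\rG'}}.
\]
By \eqref{eqd}, this forces $d(\rF)=1$.

In (b), the implication (i)$\Rightarrow$(ii) is clear, and
(iii)$\Rightarrow$(i) follows from Proposition~\ref{propmor}(c). Assume
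(ii), and let $\sigma:\cR\to\cR'$ be an isomorphism of based modules. By
\eqref{eqmult}, the bijection $L_{\rF}\mapsto L_{\sigma(\rF)}$ intertwines
the actions on the Grothendieck groups. It therefore preserves supports. By
Lemma~\ref{lemdim}, there is also $\kappa>0$ with
$\delta(L_{\sigma(\rF)})=\kappa\,\delta(L_{\rF})$ for all $\rF\in\cR$. Since
$L_{\sigma(\rG)}$ has support $\cR$, we have $\sigma(\rG)\in\cR'\cap\cR^*$
and
\[
\kappa=\delta(L_{\sigma(\rG)})/\delta(L_{\rG})=d(\sigma(\rG))\geq1.
\]
The same argument for $\sigma^{-1}$ gives $\kappa^{-1}\geq1$. Hence
$d(\sigma(\rG))=1$, which is (iii).

For (c), suppose that $\bC_{\cR'}$ is strongly simple. By (a), $d=1$ on
$\cR'$. As $\cR'$ meets $\cR^*$ for every $\cR$, claim (b) shows that every
$\bC_{\cR}$ is equivalent to $\bC_{\cR'}$. Thus (i) implies (ii). The
implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) follow from (a).
\end{proof}

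Right cells in different two-sided cells give based modules with different
annihilators. So the equivalence of (i) and (ii) in (b) holds for any two
right cells of a fiat category. Our method also singles out $\bC_{\cR}$
among all simple transitive $2$-representations.

\begin{corollary}\label{corunique}
Suppose that the simple objects of $\bM$ can be labelled $L'_{\rF}$, for
$\rF\in\cR$, so that the action matrices on the Grothendieck group and the
Cartan matrix of $\bM$ coincide with those of $\bC_{\cR}$. Then $\bM$ is
equivalent to $\bC_{\cR}$.
\end{corollary}

\begin{proof}
Supports and the function $\delta$ are determined by these matrices. Hence
$L'_{\rG}$, where $\rG=\rG_{\cR}$, has support $\cR$ and satisfies
$\delta(L'_{\rG})=\sqrt{e_{\rG}}$. Now apply Theorem~\ref{thmrec}.
\end{proof}

The assumption on Cartan matrices cannot be dropped, see
Subsection~\ref{s6.2}.

\section{The tensor category of a cell}\label{s5}

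\subsection{Endomorphisms of $\bC_{\cR}$}\label{s5.1}

We use the terminology of \cite{EO,EGNO}. Put
$\cA_{\cR}=\cA(\bC_{\cR},\bC_{\cR})$.

\begin{proposition}\label{proptensor}
The category $\cA(\bC_{\cR},\bM)$ is finite abelian. Its simple objects are
the $\Psi_L$, where $L$ has support $\cR$. Composition makes $\cA_{\cR}$ a
finite tensor category with simple objects $\Psi_{\rF}$, for
$\rF\in\cR\cap\cR^*$. The Frobenius-Perron dimension of $\Psi_{\rF}$ is
$d(\rF)$.
\end{proposition}

\begin{proof}
A full subcategory of $A$-mod which is closed under subquotients and finite
direct sums is the module category of a quotient of $A$. So the first two
claims follow from Proposition~\ref{propuniv} and Theorem~\ref{thmrec}.
Kernels and cokernels of modifications are computed objectwise. By
Proposition~\ref{propmor}, composition is therefore exact in both variables,
and $\cA_{\cR}$ is rigid. Its unit $\Psi_{\rG_{\cR}}$ is simple. Finally,
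$d$ defines a character of the Grothendieck ring which is positive on simple
objects, and this property characterizes the Frobenius-Perron dimension.
\end{proof}

In particular, $\bC_{\cR}$ is strongly simple if and only if all simple
objects of $\cA_{\cR}$ are invertible.

\subsection{Classification of simple transitive $2$-representations}
\label{s5.2}

The next result should be compared with the double centralizer theorem of
\cite{MMMTZ1} and with the characterization of finite tensor categories in
\cite{St}. The last step of the proof is in the spirit of \cite{CSZ}, where
ideals in algebras are related to stable ideals in module categories.

\begin{theorem}\label{thmclass}
The assignment $\bM\mapsto\cA(\bC_{\cR},\bM)$ induces a bijection between
equivalence classes of simple transitive $2$-representations with apex $\cQ$
and equivalence classes of indecomposable exact right $\cA_{\cR}$-module
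categories.
\end{theorem}

\begin{proof}
The category $\cA(\bC_{\cR},\bM)$ is nonzero because $\cR$ acts nontrivially
on $\bM$. For $\Psi,\Phi\in\cA(\bC_{\cR},\bM)$ and $\Theta\in\cA_{\cR}$ we
have
\begin{equation}\label{eqint}
\Hom(\Psi\Theta,\Phi)\cong\Hom(\Theta,\Psi^r\Phi).
\end{equation}
So the internal Hom is $\Psi^r\Phi$. It is exact in $\Phi$, and it is
nonzero whenever $\Psi$ and $\Phi$ are. Hence the module category is exact
and indecomposable.

For an algebra $B$ in $\cA_{\cR}$, that is, a monad on $\bC_{\cR}$ commuting
with $\cC$, the $B$-modules in $\bC_{\cR}$ form a $2$-representation
$\bC_{\cR}^B$. If $\Psi\neq0$, then $\Psi^r$ is exact and faithful. By
Beck's theorem, it induces an equivalence $\bM\simeq\bC_{\cR}^B$ for
$B=\Psi^r\Psi$. By \eqref{eqint}, this algebra is the internal endomorphism
algebra of $\Psi$. Thus the module category determines $\bM$, which proves
injectivity.

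By \cite[Sections~7.10--7.12]{EGNO}, every indecomposable exact right module
category is the category of left $B$-modules in $\cA_{\cR}$, for some
algebra $B$ which is simple as a $B$-$B$-bimodule. This category is
$\cA(\bC_{\cR},\bC_{\cR}^B)$. It remains to show that $\bC_{\cR}^B$ is
simple transitive with apex $\cQ$.

Choose a maximal proper stable ideal $\mathbf{I}$ in the category of
projectives of $\bC_{\cR}^B$. Let $\bM\subset\bC_{\cR}^B$ consist of all $X$
such that $\Hom(f,X)=0$ for every $f\in\mathbf{I}$. By adjunction, $\bM$ is
stable under $\cC$. Its projectives form the quotient by $\mathbf{I}$, so
$\bM$ is simple transitive. The forgetful morphism $\Omega:\bM\to\bC_{\cR}$
is faithful, so the apex of $\bM$ is $\cQ$. The left adjoint $\Omega^l$
sends $X$ to the largest quotient of the free module $BX$ which lies in
$\bM$. We obtain an epimorphism of algebras $B\to\Omega\Omega^l$ with
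nonzero target. As $B$ is simple, it is an isomorphism. Hence $\bM$ contains
all free modules and their quotients, that is, $\bM=\bC_{\cR}^B$.
\end{proof}

\subsection{Strongly regular cells}\label{s5.3}

By Lemma~\ref{lemidem}(b), $\cQ$ is strongly regular in the sense of
\cite{MM1} exactly when each set $\cR'\cap\cR^*$ has one element. In that
case Duflo involutions are self-adjoint. For $\rF\in\cR'$ we then have
$\rF^*\rF\cong\rG_{\cR'}^{\oplus m_{\rF}}$ for some $m_{\rF}\geq1$. The
{\em numerical condition} of \cite[Theorem~43]{MM1} requires
$\rF\mapsto m_{\rF}$ to be constant on left cells.

\begin{theorem}\label{thmsr}
Assume that $\cQ$ is strongly regular.
\begin{enumerate}[$($a$)$]
\item If $\rG$ is the Duflo involution in the left cell of $\rF\in\cQ$, then
$d(\rF)^2=m_{\rG}/m_{\rF}$. Consequently, the numerical condition holds if
and only if the cell $2$-representations of $\cQ$ are pairwise equivalent,
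if and only if one of them is strongly simple.
\item If $\operatorname{char}\Bbbk=0$, then the numerical condition holds,
and every simple transitive $2$-representation with apex $\cQ$ is equivalent
to $\bC_{\cR}$.
\item If $\operatorname{char}\Bbbk=p>0$, then each $d(\rF)^2$ is a power of
$p$. The numerical condition holds whenever $p\nmid m_{\rG}$ for at least
one Duflo involution $\rG\in\cQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
The unit is the only simple object of $\cA_{\cR}$, so $d$ is the length
function on $\cA_{\cR}$.

Let $\rF\in\cR'\cap\cR^*$, and put $\rG=\rG_{\cR}$, $\Psi=\Psi_{\rF}$ and
$n=d(\rF)^2$. By Proposition~\ref{propmor}(b), $\Psi^r\Psi$ has length $n$.
Hence
\[
\dim\Hom(\rG L_{\rF},L_{\rF})=\dim\Hom(\Psi P_{\rG},\Psi L_{\rG})
=[\Psi^r\Psi L_{\rG}:L_{\rG}]=n.
\]
The self-adjoint functor $\rG$ annihilates all other simples of
$\bC_{\cR'}$, so none of them is a quotient of $\rG L_{\rF}$. By
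Proposition~\ref{propproj}, $\rG L_{\rF}\cong P_{\rF}^{\oplus n}$. By
\eqref{eqmult}, $\dim\End(P_{\rF})=m_{\rF}$. Therefore
\[
n^2m_{\rF}=\dim\End(\rG L_{\rF})=\dim\Hom(\rG\rG L_{\rF},L_{\rF})=n\,m_{\rG}.
\]
This proves the formula in (a). The rest of (a) follows from
Theorem~\ref{thmmain}.

Since $\cA_{\cR}$ has integral dimensions, it is the module category of a
finite dimensional quasi-Hopf algebra $E$, see
\cite[Proposition~6.1.14]{EGNO}. The algebra $E$ is local. We claim that
$\dim E=1$ in characteristic zero (which is known from \cite{EO}), and that
$\dim E$ is a power of $p$ in characteristic $p$. As in \cite{EG1}, pass to
the graded algebra $\operatorname{gr}E$ of the radical filtration. The
radical is the kernel of the counit, so the comultiplication is filtered.
The associator is a scalar modulo the radical, so the induced
comultiplication is coassociative. Thus $\operatorname{gr}E$ is a connected
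graded Hopf algebra, generated by primitive elements of degree one. By
\cite[Theorems~5.18 and 6.11]{MiMo}, applied after doubling the degrees, it
is the enveloping algebra of a Lie algebra in characteristic zero, and a
restricted enveloping algebra in characteristic $p$. The claim follows from
the PBW theorem.

Let $\Pi\in\cA_{\cR}$ be the projective cover of the unit, which has length
$\dim E$. Let $L\in\bM$ be simple with support $\cR$. The object $\Psi_L\Pi$
is projective by \eqref{eqint}. It has length $\dim E$, and all its
composition factors are isomorphic to $\Psi_L$. So it is a sum of copies of
the projective cover of $\Psi_L$. The number of copies is
\[
\dim\Hom(\Psi_L\Pi,\Psi_L)=\dim\Hom(\Pi,\Psi_L^r\Psi_L)=d(\Psi_L)^2.
\]
Hence $d(\Psi_L)^2$ divides $\dim E$. Together with
Proposition~\ref{propmor}(c), this gives (b) and the first claim of (c).

Finally, if $p\nmid m_{\rG}$ for $\rG=\rG_{\cR}$, then $d=1$ on $\cR^*$ by
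(a), and hence on $\cR$. By Theorem~\ref{thmmain}(a), $\bC_{\cR}$ is
strongly simple, so the numerical condition holds.
\end{proof}

Claim (b) is the characteristic zero case of \cite[Proposition~1]{MM6} and
\cite[Theorem~18]{MM5}, for which we thus have an independent proof.

\section{Examples}\label{s6}

In the last two examples we describe a bicategory and tacitly replace it by
a biequivalent $2$-category.

\subsection{Dihedral Soergel bimodules}\label{s6.1}

Consider complex Soergel bimodules $\theta_w$ over the coinvariant algebra
of type $I_2(n)$, where $n\geq3$. Let $\cQ$ be the two-sided cell of all
$\theta_w$ with $0<\ell(w)<n$. It has two right cells $\cR$ and $\cR'$, and
$\cR'\cap\cR^*$ consists of elements of even length, one for each possible
length. Let $z_l\in\mathbb{R}\cQ$ be the sum of the two elements of length
$l$, and put $z_0=z_n=0$. Then $z_1z_l=z_{l-1}+2z_l+z_{l+1}$. So all $z_l$,
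and hence $t$, are polynomials in $z_1$, and $\sum_l\sin(l\pi/n)z_l$ is a
positive eigenvector of $x\mapsto txt$. It follows that
\[
d(\theta_w)=\frac{\sin(\ell(w)\pi/n)}{\sin(\pi/n)}.
\]
By Theorem~\ref{thmmain}, the two cell $2$-representations are equivalent
exactly when $n$ is odd, in agreement with the classification in
\cite{MMMTZ2}. They are strongly simple only for $n=3$.

\subsection{Projective modules over a finite group}\label{s6.2}

Let $\operatorname{char}\Bbbk=p>0$ and let $\Gamma$ be a finite group of
order divisible by $p$. Direct sums of trivial and projective
$\Bbbk\Gamma$-modules form a fiat category with one object. The
indecomposable projectives form a two-sided cell $\cQ$, which is also a
right cell. Here $e$ is the class of $\Bbbk\Gamma$ divided by $|\Gamma|$. So
the value of $d$ on the projective cover of a simple module $S$ is $\dim S$.
Hence $\bC_{\cQ}$ is strongly simple if and only if all simple
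$\Bbbk\Gamma$-modules are one-dimensional. For $\Gamma=S_3$ and $p=3$, we
get a strongly simple cell $2$-representation whose cell is not strongly
regular.

Now let $\Gamma$ be cyclic of order $p$. Then $\cQ=\{\rF\}$ with
$\rF\rF\cong\rF^{\oplus p}$. Both cells are strongly regular and satisfy the
numerical condition. The forgetful functor gives a simple transitive
$2$-representation on $\Bbbk$-mod, in which $\rF$ acts as
$\mathrm{Id}^{\oplus p}$. It has the same action matrices as $\bC_{\cQ}$.
However, its Cartan matrix is $(1)$, while that of $\bC_{\cQ}$ is $(p)$. So
it is not a cell $2$-representation, and \cite[Theorem~18]{MM5} does not
extend to characteristic $p$.

\subsection{Failure of the numerical condition}\label{s6.3}

Let $\operatorname{char}\Bbbk=p>0$. The following is an equivariant version
of the singular $\mathfrak{sl}_2$-example in \cite[Subsection~7.2]{MM1}. It
comes from the standard Morita equivalence between modules over the Hopf
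algebra $\Bbbk[\partial]/(\partial^p)$ and modules over its dual.

Put $A_{\mathtt{1}}=\Bbbk$ and $A_{\mathtt{2}}=A=\Bbbk[x]/(x^p)$, with the
derivations $\partial=0$ and $\partial=d/dx$, respectively. An
{\em equivariant} $A_{\tj}$-$A_{\ti}$-bimodule is a finite dimensional
bimodule with an operator $\partial$ such that $\partial^p=0$ and
\[
\partial(avb)=\partial(a)vb+a\,\partial(v)b+av\,\partial(b).
\]
We let $\partial$ act on tensor products by
$\partial\otimes1+1\otimes\partial$. Equivariant bimodules and maps then
form a bicategory with objects $\mathtt{1}$ and $\mathtt{2}$.

The algebra generated by $x$ and $\partial$, subject to $x^p=\partial^p=0$
and $[\partial,x]=1$, is $\End_{\Bbbk}(A)$. So every one-sided equivariant
$A$-module is a direct sum of copies of $A$. In particular, equivariant
bimodules are projective on either side. The coefficient of $x^{p-1}$ is a
symmetrizing form on $A$, and it vanishes on $\partial(A)$. As for any
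symmetric algebras, $V\mapsto V^*=\Hom_{\Bbbk}(V,\Bbbk)$ is therefore a weak
involution with $V^*$ biadjoint to $V$. All structure maps are equivariant
because the form is.

Let $\rU={}_AA_{\Bbbk}$, so that $\rU^*\cong{}_{\Bbbk}A_A$. Put
\[
\rG_{\mathtt{1}}=\rU^*\rU\cong{}_{\Bbbk}A_{\Bbbk},\qquad\qquad
\rG_{\mathtt{2}}=\rU\rU^*\cong A\otimes_{\Bbbk}A.
\]
The object $\rG_{\mathtt{1}}$ is indecomposable because $\partial$ acts on
it as a single Jordan block. The objects $\rU$, $\rU^*$ and
$\rG_{\mathtt{2}}$ are indecomposable already as bimodules. Counting
dimensions gives
\[
\rU\rU^*\rU\cong\rU^{\oplus p},\qquad\qquad
\rU^*\rU\rU^*\cong(\rU^*)^{\oplus p}.
\]
Hence the additive closure of these four objects and the two identities is a
fiat category. Its two-sided cells are $\{\one_{\mathtt{1}}\}$,
$\{\one_{\mathtt{2}}\}$ and
$\cQ=\{\rG_{\mathtt{1}},\rU,\rU^*,\rG_{\mathtt{2}}\}$. The right cells of
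$\cQ$ are $\cR_{\mathtt{1}}=\{\rG_{\mathtt{1}},\rU\}$ and
$\cR_{\mathtt{2}}=\{\rU^*,\rG_{\mathtt{2}}\}$. Its left cells are
$\{\rG_{\mathtt{1}},\rU^*\}$ and $\{\rU,\rG_{\mathtt{2}}\}$. So all cells
are strongly regular, and we have:
\[
\begin{array}{c||c|c|c|c}
\rF&\rG_{\mathtt{1}}&\rU^*&\rU&\rG_{\mathtt{2}}\\ \hline
m_{\rF}&p&1&1&p\\ \hline
d(\rF)&1&\sqrt{p}&\sqrt{p}&1
\end{array}
\]
The numerical condition fails. By Theorem~\ref{thmmain}, the two cell
$2$-representations of $\cQ$ are neither equivalent nor strongly simple.
Inequivalence can also be seen directly from \eqref{eqmult}: the Cartan
matrix of $\bC_{\cR_{\mathtt{1}}}(\mathtt{1})$ is $(p)$, while that of
$\bC_{\cR_{\mathtt{2}}}(\mathtt{1})$ is $(1)$.

Thus \cite[Proposition~1]{MM6} does not extend to characteristic $p$. Its
proof computes $m_{\rF}$ by decomposing a composition of projective
functors. This presupposes that every element of $\cQ$ acts as an
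indecomposable functor. Here, however, $\rG_{\mathtt{2}}$ acts on
$\bC_{\cR_{\mathtt{1}}}(\mathtt{2})\simeq\Bbbk\text{-mod}$ as
$\mathrm{Id}^{\oplus p}$.

The same construction with $n$ variables and $n$ commuting derivations gives
$d(\rU)^2=p^n$. So every power of $p$ allowed by Theorem~\ref{thmsr}(c)
occurs.

\begin{thebibliography}{MMMTZ2}

\bibitem[CM]{CM} A.~Chan, V.~Mazorchuk. Diagrams and discrete extensions for
finitary $2$-representations. Math. Proc. Cambridge Philos. Soc. {\bf 166}
(2019).

\bibitem[CR]{CR} J.~Chuang, R.~Rouquier. Derived equivalences for symmetric
groups and $\mathfrak{sl}_2$-categorification. Ann. of Math. {\bf 167}
(2008).

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, T.~Zorman. Simple algebras
and exact module categories. arXiv:2501.06629.

\bibitem[DSS]{DSS} C.~Douglas, C.~Schommer-Pries, N.~Snyder. The balanced
tensor product of module categories. Kyoto J. Math. {\bf 59} (2019).

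\bibitem[EG1]{EG1} P.~Etingof, S.~Gelaki. Finite dimensional quasi-Hopf
algebras with radical of codimension $2$. Math. Res. Lett. {\bf 11} (2004).

\bibitem[EG2]{EG2} P.~Etingof, S.~Gelaki. Exact sequences of tensor
categories with respect to a module category. Adv. Math. {\bf 308} (2017).

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik. Tensor
categories. Math. Surveys Monogr. {\bf 205}, AMS, 2015.

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik. Finite tensor categories. Mosc.
Math. J. {\bf 4} (2004).

\bibitem[KM]{KM} T.~Kildetoft, V.~Mazorchuk. Special modules over positively
based algebras. Doc. Math. {\bf 21} (2016).

\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, J.~Zimmermann.
Simple transitive $2$-representations of small quotients of Soergel
bimodules. Trans. Amer. Math. Soc. {\bf 371} (2019).

\bibitem[Lu]{Lu} G.~Lusztig. Cells in affine Weyl groups and tensor
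categories. Adv. Math. {\bf 129} (1997).

\bibitem[MMMZ]{MMMZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, X.~Zhang.
Analogues of centralizer subalgebras for fiat $2$-categories and their
$2$-representations. arXiv:1802.02078.

\bibitem[MMMTZ1]{MMMTZ1} M.~Mackaay, V.~Mazorchuk, V.~Miemietz,
D.~Tubbenhauer, X.~Zhang. Finitary birepresentations of finitary
bicategories. Forum Math. {\bf 33} (2021).

\bibitem[MMMTZ2]{MMMTZ2} M.~Mackaay, V.~Mazorchuk, V.~Miemietz,
D.~Tubbenhauer, X.~Zhang. Simple transitive $2$-representations of Soergel
bimodules for finite Coxeter types. Proc. Lond. Math. Soc. {\bf 126} (2023).

\bibitem[MM1]{MM1} V.~Mazorchuk, V.~Miemietz. Cell $2$-representations of
finitary $2$-categories. Compos. Math. {\bf 147} (2011); arXiv:1011.3322.

\bibitem[MM3]{MM3} V.~Mazorchuk, V.~Miemietz. Endomorphisms of cell
$2$-representations. Int. Math. Res. Not. (2016); arXiv:1207.6236.

\bibitem[MM5]{MM5} V.~Mazorchuk, V.~Miemietz. Transitive $2$-representations
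of finitary $2$-categories. Trans. Amer. Math. Soc. {\bf 368} (2016);
arXiv:1404.7589.

\bibitem[MM6]{MM6} V.~Mazorchuk, V.~Miemietz. Isotypic faithful
$2$-representations of $\mathcal{J}$-simple fiat $2$-categories. Math. Z.
{\bf 282} (2016); arXiv:1408.6102.

\bibitem[MS]{MS} V.~Mazorchuk, C.~Stroppel. Categorification of (induced)
cell modules and the rough structure of generalised Verma modules. Adv.
Math. {\bf 219} (2008).

\bibitem[Mi]{Mi} V.~Miemietz. Categorification in representation theory.
arXiv:2608.19830.

\bibitem[MiMo]{MiMo} J.~Milnor, J.~Moore. On the structure of Hopf algebras.
Ann. of Math. {\bf 81} (1965).

\bibitem[St]{St} M.~Stroi\'nski. Identity in the presence of adjunction.
arXiv:2401.09892.

\end{thebibliography}

\end{document}
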